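\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gb}{\bar g}
\newcommand{\mb}{\bar m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Non-Colliding Walks and Port-Based Teleportation]{Non-Colliding
Walks on a Half-Line, and the Optimal Fidelity of Port-Based
Teleportation and Unitary Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.} Let $F(N,d)$ be the optimal fidelity of deterministic
port-based teleportation with $N$ ports of dimension $d$, or equivalently
of estimating a $d$-dimensional unitary from $N-1$ uses. We find an
explicit function $\Phi$ such that $F$ and $1-F$ agree with $\Phi(N/d^2)$
and $1-\Phi(N/d^2)$ up to factors $1+O(1/d)$, uniformly in $N$. This error
term is best possible. The no-signalling bound $F\le N/d^2$ is
asymptotically attained exactly as far as $N=d^2/4$, and the constant in
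the law $1-F=\Theta(d^4/N^2)$ tends to $9\pi^2/125$. The proof treats a
Young diagram as $d$ non-colliding walks on a half-line, and uses a
reflection argument to reduce to a single walk.

\section{Introduction}

The {\em unitary estimation problem} asks how accurately an unknown
$R\in SU(d)$ can be identified by an experiment which uses it a given
number of times. The accuracy of an estimate $\hat R$ is the average of
$|\operatorname{tr}(R^{-1}\hat R)|^2/d^2$. {\em Port-based teleportation},
introduced by Ishizaka and Hiroshima~\cite{IH}, asks how accurately a
$d$-dimensional quantum state can be teleported when the receiver holds
$N$ ports and may do nothing but select one of them.

Both questions lead to the same problem on Young diagrams. The optimal
entanglement fidelity of deterministic teleportation with $N$ ports
is~\cite{MSSH,CLM,Led}
\begin{equation}\label{defF}
F(N,d)=\frac1{d^2}\max_{\|v\|=1}\ \sum_{\alpha}
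\Bigl(\sum_{\lambda=\alpha+\square}v_\lambda\Bigr)^2,
\end{equation}
where $\lambda$ and $\alpha$ run over diagrams with at most $d$ rows and
with $N$ and $N-1$ boxes respectively. The optimal accuracy of estimation
from $N-1$ uses is the same number~\cite{CDS,Kahn,Bisio}; the
correspondence is worked out in~\cite{YKSQM}. We take~\eqref{defF} as our
definition, and need nothing more from quantum theory.

Exact values are known in a few cases. For $d=2$, we have
$F=\cos^2(\pi/(N+2))$~\cite{IH2}. The no-signalling bound $F\le N/d^2$
always holds~\cite{Ish}, and is an equality for $N\le d$~\cite{MSSH}. For
fixed $d$, Kahn~\cite{Kahn} showed that $1-F=O(N^{-2})$, and Christandl et
al.~\cite{CLM} bounded the implied constant by the first Dirichlet
eigenvalue of a simplex.

Yoshida et al.~\cite{YKSQM}, using the protocol of~\cite{YRC} and the
lower bound of~\cite{HKOT}, showed that $1-F$ has order $d^4/N^2$ for large
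$N$. The sharpest constants that we know of are those of Yoshida, Yoshida
and Murao~\cite{YYM}. They show that $N^2(1-F)$ tends to $56\pi^2/9$ for
$d=3$, and in general is asymptotically at most
$(d^2-1)(3d-2)(3d-1)/6\sim\frac32d^4$. These results leave open the true
coefficient of $d^4/N^2$. They also leave open the value of $F$ when $N$ is
proportional to $d^2$, which is the range in which $F$ rises from $0$
to~$1$.

We answer both questions with one formula. Let $\Phi(c)=c$ for
$0<c\le\frac14$. For $c\ge\frac14$, define $\Phi$ in terms of a parameter
$0<\theta\le\pi$ by
\begin{equation}\label{curve}
\begin{split}
c&=\frac{\pi(\theta+2\theta\cos^2\theta-3\sin\theta\cos\theta)}
{4(\sin\theta-\theta\cos\theta)^2}-\frac12,\\
\Phi(c)&=\left(\frac{\theta-\sin\theta\cos\theta}
{2(\sin\theta-\theta\cos\theta)}\right)^2 .
\end{split}
\end{equation}
Our main result, Theorem~\ref{main}, is that
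\begin{equation}\label{mainform}
|F(N,d)-\Phi(c)|\le\frac Cd\min\{\Phi(c),1-\Phi(c)\},\qquad c=N/d^2,
\end{equation}
for all $N\ge1$ and $d\ge2$, with an absolute constant $C$. In particular,
\begin{equation}\label{heis}
1-F(N,d)\sim\frac{9\pi^2}{125}\,\frac{d^4}{N^2}
\end{equation}
whenever $d$ and $N/d^2$ both tend to infinity. For fixed $d$,
Theorem~\ref{fixed} gives the next term as well: every limit point of
$N^2(1-F)$ is
\begin{equation}\label{twoterm}
\frac{9\pi^2}{125}\Bigl(d^4+\frac54d^3\Bigr)+O(d^{8/3}).
\end{equation}
Thus the factor $1/d$ in~\eqref{mainform} cannot be improved.

The method is related to the enumeration of non-colliding walks. The
reflection arguments of Karlin and McGregor~\cite{KM} and Gessel and
Zeilberger~\cite{GZ} express walks in a Weyl chamber through unconstrained
walks. Grabiner~\cite{Gr} applied them to alcoves, and obtained the walk
of several non-colliding particles on an interval as a determinant built
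from the eigenfunctions of one particle. The diagrams in~\eqref{defF} fill
a simplex which is an alcove only for $d\le3$, so those formulas do not
apply to it. We drop the condition on the number of boxes, and
instead charge a price for each box. The price confines the particles, as
the far end of the interval does in~\cite{Gr}, and the reflection argument
still works. A commutation relation and a variance estimate then take us
back to a fixed number of boxes.

The other ingredients also have familiar sources. Filling the levels of
one particle in a linear potential is the Thomas--Fermi picture. The
Bessel functions which arise are those of the Poissonized Plancherel
measure~\cite{BOO}, and the threshold $N=d^2/4$ is the point at which the
Plancherel limit shape~\cite{LS,VK} stops fitting in $d$ rows.

\section{Young diagrams as non-colliding walks}

Fix $d\ge2$. A diagram $\lambda$ with at most $d$ rows corresponds to the
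lattice point $x_i=\lambda_i+d+1-i$ of the Weyl chamber
\[
x_1>x_2>\cdots>x_d>0.
\]
Adding or removing a box is a step $\pm e_i$. We may thus think of $d$
particles on the positive integers which move one at a time and never
collide.

Let $V$ be the real Hilbert space with these diagrams as an orthonormal
basis, and let $V_n$ be the span of the diagrams with $n$ boxes. Let $U$
send a diagram to the sum of all diagrams with one more box and at most
$d$ rows, and let $D$ be the adjoint of $U$. Write $a_n$ for the norm of
$D\colon V_n\to V_{n-1}$, which is also the norm of
$U\colon V_{n-1}\to V_n$, and put $a_0=0$. Then
\begin{equation}
F(N,d)=a_N^2/d^2 .
\end{equation}
There are at most $d$ ways to add a box and at most $d$ ways to remove
one, so $a_n\le d$. Finally, let $M$ be multiplication by
$x_1+\cdots+x_d$. It acts on $V_n$ as the scalar
\[
m_n=n+d(d+1)/2.
\]

We will need the form which Stanley's relation $DU-UD=I$ for Young's
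lattice~\cite{St} takes when the number of rows is bounded.

\begin{thm}\label{comm}
We have $a_n\le a_{n+1}$ and $a_n^2\le n$. For every $v\in V$,
\begin{equation}\label{logconvex}
\|Uv\|^2\le\|v\|\,\|U^2v\|.
\end{equation}
\end{thm}

{\em Proof.} Two different diagrams of the same size have a common upper
neighbor exactly when they have a common lower neighbor, and these
neighbors are unique. Thus $DU-UD$ is diagonal. A diagram has one more
addable box than removable boxes, unless it has $d$ rows, in which case we
lose the box in row $d+1$. Hence $DU-UD$ is a projection, and
\[
\|Dv\|^2\le\|Uv\|^2\le\|Dv\|^2+\|v\|^2 .
\]
Taking $v\in V_n$ gives $a_n^2\le a_{n+1}^2\le a_n^2+1$. Also
$\|Uv\|^2=\ip{v}{DUv}\le\|v\|\,\|DUv\|\le\|v\|\,\|U^2v\|$. $\qed$

\section{The reflection argument}

After scaling, the diagrams with a fixed number of boxes fill the simplex
\begin{equation}\label{simplex}
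\Sigma=\{x: x_1>\cdots>x_d>0,\ x_1+\cdots+x_d=1\}.
\end{equation}
Its walls $x_{d-1}=x_d$ and $x_d=0$ meet at an angle whose squared cosine
is $d/(2d-2)$. This angle is $\pi/6$ for $d=3$. For $d\ge4$ it lies
strictly between $\pi/6$ and $\pi/4$, so $\Sigma$ is not an alcove. We work
instead in the whole chamber, with the operator
\[
H=U+D-\mu M,\qquad \mu>0 .
\]

The corresponding operator for one particle is
\[
(h\phi)(x)=\phi(x+1)+\phi(x-1)-\mu x\phi(x)\quad(x\ge1),\qquad\phi(0)=0 .
\]
It is self-adjoint with compact resolvent. Its eigenvalues
$2>E_1>E_2>\cdots$ are simple, since an eigenfunction is determined by
$\phi(1)$. Let $\phi_1,\phi_2,\ldots$ be real orthonormal eigenfunctions.

\begin{thm}\label{reflect}
The determinants $\det_{d\times d}|\phi_{k_j}(x_i)|$, for
$k_1<\cdots<k_d$, form an orthonormal basis of $V$. They are
eigenfunctions of $H$, with eigenvalues $E_{k_1}+\cdots+E_{k_d}$. In
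particular, the largest eigenvalue of $H$ is simple, and it and its
eigenfunction are
\begin{equation}\label{ground}
\Lambda(\mu)=E_1+\cdots+E_d,\qquad
\Psi(x)=\det_{d\times d}|\phi_j(x_i)|.
\end{equation}
\end{thm}

{\em Proof.} Extend each $\phi_k$ to an odd function on $\Z$. The product
$\prod_i\phi_{k_i}(x_i)$ is then an eigenfunction of the unconstrained
walk on $\Z^d$, with steps $\pm e_i$ and diagonal term $-\mu\sum|x_i|$.
This operator commutes with the Weyl group of signed permutations. The
alternating sum of the product over that group is therefore an
eigenfunction with the same eigenvalue, and it equals $2^d$ times the
determinant.

The alternating sum vanishes on every wall. A step which leaves the
chamber must land on a wall, so such steps contribute nothing, and the
restriction to the chamber is an eigenfunction of $H$. Finally, $V$ is the
$d$th exterior power of the one-particle space, and the determinants are
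the exterior products of an orthonormal basis. $\qed$

\section{One walk on the half-line}

From now on, the constants implied by $O$ and $\asymp$ are absolute unless
$d$ is said to be fixed. The eigenvalues of $h$ are governed by the
function
\[
G(u)=\frac1{2\pi}\int_{-\pi}^{\pi}(\cos p-u)_+\,dp .
\]
It equals $0$ for $u\ge1$, equals $(\sqrt{1-u^2}-u\arccos u)/\pi$ for
$|u|\le1$, and equals $-u$ for $u\le-1$. It is convex and continuously
differentiable, with $-1\le G'\le0$, and $G(-u)=G(u)+u$.

Let $g\colon[0,\infty)\to(-\infty,1]$ be the inverse of $G$, and put
$g(y)=1$ for $y<0$. On $[0,\infty)$, the function $g$ is convex and
decreasing. Since $G'(u)=-(\arccos u)/\pi$ for $|u|\le 1$, we have
\begin{equation}\label{gsize}
1-g(y)\asymp y^{2/3},\qquad |g'(y)|\asymp y^{-1/3}\qquad(0<y\le12).
\end{equation}

We use one published estimate for Bessel functions. For $\nu\ge0$, let
$n_\nu(z)$ be the number of zeros of $J_\nu$ in $(0,z]$. Filonov,
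Levitin, Polterovich and Sher~\cite[\S3]{FLPS} prove that
$n_\nu(z)\le\lfloor zG(\nu/z)+\frac14\rfloor$, and that $J_\nu'$ has at
least $\lfloor zG(\nu/z)+\frac34\rfloor$ zeros in $(0,z]$, with the origin
counted as one further zero when $\nu=0$. The zeros of $J_\nu$ and
$J_\nu'$ interlace, so
\begin{equation}\label{flps}
|n_\nu(z)-zG(\nu/z)|\le5/4 .
\end{equation}

\begin{thm}\label{levels}
For all $\mu>0$ and $k\ge1$,
\[
2g\bigl(\mu(k+3)/2\bigr)\le E_k\le2g\bigl(\mu(k-3)/2\bigr).
\]
\end{thm}

{\em Proof.} Put $z=2/\mu$. All three terms are continuous in $\mu$, so we
may assume that $J_m(z)\ne0$ for every integer $m$. For real $\nu$, the
decaying solution of
\[
\phi(x+1)+\phi(x-1)=\mu(x+\nu)\phi(x)
\]
is $\phi(x)=J_{x+\nu}(z)$. Thus the eigenvalues of $h$ are the numbers
$\mu\nu$ for which $J_\nu(z)=0$. Let $P(\nu)$ be the number of eigenvalues
greater than $\mu\nu$.

Suppose that $\nu$ is an integer, and put $r_x=\phi(x-1)/\phi(x)$. Then
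$r_x+1/r_{x+1}=\mu(x+\nu)$ and $r_x\sim\mu x$. For $\psi$ with $\psi(0)=0$
and $\sum x\psi(x)^2<\infty$, this gives
\[
\ip{\psi}{(\mu\nu-h)\psi}
=\sum_{x\ge1}r_x\bigl(\psi(x)-\psi(x-1)/r_x\bigr)^2 .
\]
The triangular substitution on the right is invertible on this space.
Counting negative squares shows that $P(\nu)$ is the number of sign
changes in $J_\nu(z),J_{\nu+1}(z),\ldots$; this is Sturm's oscillation
theorem.

For $m\ge0$, the sign of $J_m(z)$ is $(-1)^{n_m(z)}$. The zeros of $J_m$
and $J_{m+1}$ interlace, so $n_m-n_{m+1}$ is $0$ or $1$, and $n_m=0$ for
large $m$. Hence $P(m)=n_m(z)$. Since $J_{-i}J_{-i-1}=-J_iJ_{i+1}$, there
are exactly $m$ sign changes between the indices $-m$ and $m$, and so
$P(-m)=P(m)+m$. The function $zG(\nu/z)$ satisfies the same relation.
By~\eqref{flps}, it is therefore within $5/4$ of $P(\nu)$ at every
integer.

Both functions are nonincreasing, and $zG(\nu/z)$ changes by at most $1$
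between consecutive integers. Thus they differ by at most $9/4$ for all
real $\nu$. If $zG(\nu/z)=k+3$, then $P(\nu)\ge k$, which is the lower
bound. If $zG(\nu/z)=k-3>0$, then $P(\nu)<k$, which is the upper bound.
For $k\le3$, the upper bound only says that $E_k\le2$. $\qed$

We now return to $d$ particles. It is convenient to write
\[
\mu=2b/d,\qquad \gb(b)=\int_0^1g(bs)\,ds,\qquad \mb=\ip{\Psi}{M\Psi}.
\]

\begin{thm}\label{moments}
For $0<b\le4$,
\begin{align}
\Lambda(\mu)&=2d\,\gb(b)+O(b^{2/3}),\label{energy}\\
\|(M-\mb)\Psi\|^2&=O(d^2b^{-2/3}).\label{variance}
\end{align}
\end{thm}

{\em Proof.} Put $\epsilon(y)=2-2g(by/d)$, a nondecreasing function of
$y$. Theorem~\ref{levels} says that
$\epsilon(k-3)\le2-E_k\le\epsilon(k+3)$. Thus $\sum_{k\le d}(2-E_k)$
differs from $\int_0^d\epsilon(y)\,dy=2d-2d\,\gb(b)$ by at most
$4\epsilon(d+4)$. This is $O(b^{2/3})$ by~\eqref{gsize}, which
proves~\eqref{energy}. We also see that $2-E_j=O(b^{2/3})$ for $j\le d$.

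Let $X$ be multiplication by $x$, and put $X_{jk}=\ip{\phi_j}{X\phi_k}$.
Applying $M$ to the determinant $\Psi$ applies $X$ to one column at a
time. By Theorem~\ref{reflect}, it follows that
\[
\|(M-\mb)\Psi\|^2=\sum_{j\le d}\ \sum_{k>d}X_{jk}^2 .
\]
We bound the inner sum in two ways. Write
$\nabla\phi(x)=\phi(x+1)-\phi(x)$ for $x\ge0$.

First suppose that $j\le d-6$. The commutator $hX-Xh$ sends $\phi$ to
$\phi(x+1)-\phi(x-1)$, and its matrix entries are $(E_k-E_j)X_{kj}$. Also
$\|\nabla\phi_j\|^2+\mu X_{jj}=2-E_j$. Therefore
\[
\sum_{k>d}X_{jk}^2\le\frac{4\|\nabla\phi_j\|^2}{(E_j-E_{d+1})^2}
\le\frac{4(2-E_j)}{(E_j-E_{d+1})^2}.
\]
By Theorem~\ref{levels} and the convexity of $g$,
\[
E_j-E_{d+1}\ge\epsilon(d-2)-\epsilon(j+3)\ge2b|g'(b)|\,\frac{d-5-j}{d}.
\]
Using~\eqref{gsize}, the inner sum is $O\bigl(d^2b^{-2/3}(d-5-j)^{-2}\bigr)$.
Summing over $j\le d-6$ gives $O(d^2b^{-2/3})$.

For the at most six remaining values of $j$, we bound the inner sum by
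$\|X\phi_j\|^2$. Taking the inner product of the eigenvalue equation with
$X\phi_j$, and summing by parts, gives
\[
\sum_{x\ge0}\bigl(x+\tfrac12\bigr)\bigl(\nabla\phi_j(x)\bigr)^2
+\mu\|X\phi_j\|^2=(2-E_j)X_{jj}\le(2-E_j)\|X\phi_j\| .
\]
Hence $\|X\phi_j\|\le(2-E_j)/\mu=O(db^{-1/3})$, and~\eqref{variance}
follows. $\qed$

\section{The limiting curve}

If $\Psi$ were supported on diagrams with $cd^2$ boxes, we would expect
$\Lambda$ to be close to $2a_N-\mu m_N$ for $N=cd^2$. In view
of~\eqref{energy}, this suggests that $a_N/d$ is close to
\begin{equation}\label{legendre}
f(c)=\min_{b>0}\Bigl[\gb(b)+b\bigl(c+\tfrac12\bigr)\Bigr].
\end{equation}
We compute $f$ here, and prove the approximation in the next section.

The function $-\gb'(b)=\int_0^1s|g'(bs)|\,ds$ is continuous, and decreases
strictly from $\infty$ to $\frac12$. For each $c>0$, the minimum is thus
attained at the unique point $b=b(c)$ at which $-\gb'(b)=c+\frac12$, and
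$f'(c)=b(c)$. For this $b$, put $u=g(b)$ and
\[
\rho(p)=\frac{(\cos p-u)_+}{2\pi b},\qquad -\pi\le p\le\pi .
\]
This is a probability density, because $G(u)=b$. Integration by parts
gives
\[
b\,\gb(b)=\int_0^bg(y)\,dy=bu+\int_u^1G(t)\,dt=bu+\pi b^2\int\rho^2 .
\]
Since $b\,\gb'(b)=u-\gb(b)$, we obtain
\begin{equation}\label{rhoform}
c+\frac12=\pi\int\rho^2,\qquad
f(c)=u+2\pi b\int\rho^2=\int\rho(p)\cos p\,dp .
\end{equation}

If $u\le-1$, then $b=-u$ and $\rho=(1+b^{-1}\cos p)/2\pi$. This gives
$c=1/(4b^2)\le\frac14$ and $f(c)=\sqrt c$. Otherwise $u=\cos\theta$, and
evaluating the integrals in~\eqref{rhoform} over $|p|\le\theta$
gives~\eqref{curve}. In both cases, therefore,
\[
\Phi=f^2 .
\]

By Parseval's identity, $c=\sum_{k\ge1}\bigl(\int\rho(p)\cos kp\,dp\bigr)^2$,
and $\Phi(c)$ is the first term of this sum. Thus $\Phi(c)<c$ for all
$c>\frac14$. As $\theta\to0$, we have
$c+\frac12=\frac{3\pi}{5\theta}(1+O(\theta^2))$ and
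$1-\Phi=\frac{\theta^2}{5}(1+O(\theta^2))$, so
\begin{equation}\label{tail}
1-\Phi(c)=\frac{9\pi^2}{125\,(c+\frac12)^2}\bigl(1+O(c^{-2})\bigr)
\qquad(c\to\infty).
\end{equation}

For $c\ge\frac1{16}$, we have $b(c)\le b(\frac1{16})=2$. In this range
$-\gb'(b)\asymp b^{-1/3}$ by~\eqref{gsize}. Together with~\eqref{tail},
this shows that
\begin{equation}\label{scales}
b(c)\asymp c^{-3},\qquad \min\{\Phi(c),1-\Phi(c)\}\asymp c^{-2}
\qquad(c\ge\tfrac1{16}).
\end{equation}

{\em Example.} The value $\theta=\pi/2$ gives $c=\pi^2/8-1/2\approx0.734$
and $\Phi=\pi^2/16\approx0.617$.

\section{The formula for all $N$ and $d$}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $N\ge1$ and $d\ge2$,
with $c=N/d^2$,
\[
|F(N,d)-\Phi(c)|\le\frac Cd\min\{\Phi(c),1-\Phi(c)\}.
\]
\end{thm}

{\em Proof.} First let $c\le\frac18$. By the Robinson--Schensted
correspondence, $\|U^n\emptyset\|^2$ counts the permutations of $n$
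letters which have no decreasing subsequence of length $d+1$. Hence
\[
a_N^2\ge\frac{\|U^N\emptyset\|^2}{\|U^{N-1}\emptyset\|^2}
\ge N\left(1-\frac1{(d+1)!}\binom N{d+1}\right)
\ge N\bigl(1-(e^2/8)^{d+1}\bigr).
\]
We have $a_N^2\le N$ by Theorem~\ref{comm}, and $e^2<8$, so the theorem
holds in this range.

Now let $c\ge\frac18$. For any fixed $d$, we have $1-F=O(N^{-2})$,
by~\cite{Kahn} or by~\eqref{dirichlet} below. By~\eqref{scales}, this
disposes of any finite set of values of $d$. We may therefore assume that
$d$ exceeds a suitable absolute constant, and it is enough to prove that
\begin{equation}\label{goal}
a_N/d=f(c)+O(c^{-2}/d).
\end{equation}

{\em The upper bound.} We spread an optimal vector over several adjacent
levels. Choose a unit vector $v\in V_{N-1}$ with $\|Uv\|=a_N$, and put
$v_k=U^{k-1}v/\|U^{k-1}v\|$. By~\eqref{logconvex}, the numbers
$\ip{Uv_k}{v_{k+1}}=\|Uv_k\|$ are nondecreasing, so all are at least
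$a_N$. For a positive integer $w$, consider the unit vector
\[
\xi=\sqrt{\frac2{w+1}}\ \sum_{k=1}^w\sin\Bigl(\frac{\pi k}{w+1}\Bigr)v_k ,
\]
whose coefficients form the top eigenfunction of a walk on an interval.
It satisfies
\[
\ip{\xi}{(U+D)\xi}\ge2a_N\cos\frac{\pi}{w+1}\ge2a_N-\frac{\pi^2d}{w^2},
\qquad \ip{\xi}{M\xi}=m_{N-1}+\frac{w-1}2 .
\]
Since $\ip{\xi}{H\xi}\le\Lambda$, we obtain
\begin{equation}\label{converse}
2a_N\le\Lambda(\mu)+\mu\Bigl(m_N+\frac w2\Bigr)+\frac{\pi^2d}{w^2}.
\end{equation}
This holds for all $N$, $d$, $\mu$ and $w$.

Take $b=b(c)$ and $w=\lceil cd\rceil$, and divide by $2d$. Since
$m_N/d^2=c+\frac12+\frac1{2d}$, equation~\eqref{energy} gives
\[
\frac{a_N}d\le\gb(b)+b\bigl(c+\tfrac12\bigr)
+O\Bigl(\frac{b^{2/3}}d+\frac bd+\frac{bw}{d^2}+\frac1{w^2}\Bigr).
\]
By~\eqref{scales}, the right side is $f(c)+O(c^{-2}/d)$.

{\em The lower bound.} We choose $\mu$ so that $\Psi$ is concentrated just
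below level $N$, and then cut it off. Put $b_-=b(2c)/2$ and $b_+=2b(c/2)$.
Every $b$ in $[b_-,b_+]$ satisfies $b\le4$ and $b\asymp c^{-3}$.
By~\eqref{variance}, there is an absolute constant $K$ such that
\[
\|(M-\mb)\Psi\|\le\sigma,\qquad\text{where }\sigma=Kcd,
\]
throughout this interval.

Using $\Psi$ as a trial vector for another parameter $\mu'$ gives
$\Lambda(\mu')\ge\Lambda(\mu)-(\mu'-\mu)\mb$. We apply this with
$\mu'=2\mu$ at $b=b_-$, and with $\mu'=\mu/2$ at $b=b_+$.
By~\eqref{energy} and the convexity of $\gb$,
\begin{align*}
\mb/d^2&\ge-\gb'(2b_-)-O(c/d)=2c+\tfrac12-O(c/d)&&\text{at }b=b_-,\\
\mb/d^2&\le-\gb'(b_+/2)+O(c/d)=\tfrac c2+\tfrac12+O(c/d)&&\text{at }b=b_+.
\end{align*}
The mean $\mb$ is continuous in $b$, because the top eigenvalue is simple
and $H$ depends analytically on $\mu$. Also
$(m_N-3\sigma)/d^2=c+\frac12+O(c/d)$. As $d$ is large, we can therefore
choose $b\in[b_-,b_+]$ with $\mb=m_N-3\sigma$.

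Let $\chi(x)=\bigl(1-|x_1+\cdots+x_d-\mb|/(3\sigma)\bigr)_+$. By
Chebyshev's inequality, at least $\frac34$ of the mass of $\Psi^2$ lies
where $\chi\ge\frac13$. Thus $\|\chi\Psi\|^2\ge\frac1{12}$. The equation
$H\Psi=\Lambda\Psi$ gives the standard localization identity
\[
\ip{\chi\Psi}{(\Lambda-H)\chi\Psi}
=\sum_{\{x,y\}}\bigl(\chi(x)-\chi(y)\bigr)^2\Psi(x)\Psi(y),
\]
where the sum is over pairs of points of the chamber which are one step
apart. Each point has at most $2d$ neighbors, so this sum is at most
$d/(9\sigma^2)$.

The unit vector $\xi=\chi\Psi/\|\chi\Psi\|$ is supported where
$m_N-6\sigma<M<m_N$. It follows that
\[
\ip{\xi}{(U+D)\xi}\ge\Lambda+\mu(m_N-6\sigma)-\frac{4d}{3\sigma^2}.
\]
On the other hand, let $\xi_n$ be the component of $\xi$ in $V_n$. Since
$a_n\le a_N$ for $n\le N$, the left side is at most
$2a_N\sum_n\|\xi_{n-1}\|\,\|\xi_n\|\le2a_N$. Dividing by $2d$ and
using~\eqref{energy}, we get
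\[
\frac{a_N}d\ge\gb(b)+b\bigl(c+\tfrac12\bigr)
-O\Bigl(\frac{b^{2/3}}d+\frac{b\sigma}{d^2}+\frac1{\sigma^2}\Bigr).
\]
The error is $O(c^{-2}/d)$. The main term is at least $f(c)$, whichever
$b$ was chosen, because $f(c)$ is the minimum in~\eqref{legendre}. This
proves~\eqref{goal}. $\qed$

Theorem~\ref{main} and~\eqref{tail} give~\eqref{heis}. Since $F$ is
nondecreasing in $N$, they also determine how many ports, or uses of the
unitary, are needed for fidelity $1-\varepsilon$. For fixed $\varepsilon$
and $d\to\infty$, the number is asymptotic to
$\Phi^{-1}(1-\varepsilon)\,d^2$. If $\varepsilon$ also tends to $0$, at any
rate, it is asymptotic to
\[
\frac{3\pi}{5\sqrt5}\,\frac{d^2}{\sqrt\varepsilon}.
\]

\section{Formulas for fixed $d$}

When $d$ is fixed and $N\to\infty$, the Bessel functions turn into Airy
functions, and we can be more precise. Let $-\alpha_1>-\alpha_2>\cdots$ be
the zeros of $\operatorname{Ai}$, and put
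\[
A=\alpha_1+\cdots+\alpha_d,\qquad B=\frac{4A^3}{27d}.
\]

\begin{thm}\label{fixed}
For every $d\ge2$, all limit points of $N^2(1-F(N,d))$ as $N\to\infty$ lie
in the interval
\[
\bigl[\,B-3(\pi B/2)^{2/3},\ B\,\bigr].
\]
In particular, they satisfy~\eqref{twoterm}.
\end{thm}

{\em Proof.} Let $\kappa$ be the first Dirichlet eigenvalue of the simplex
$\Sigma$ in~\eqref{simplex}, with the Euclidean metric. Christandl et
al.~\cite{CLM} showed that
\begin{equation}\label{dirichlet}
\limsup_{N\to\infty}N^2(1-F)\le\kappa/d ,
\end{equation}
and we recall the reason. Take a smooth function $\psi$ of compact support
in $\Sigma$, and define $v\in V_{N-1}$ by $v_\lambda=\psi(\lambda/(N-1))$.
For large $N$, its support is away from the walls, so $Uv=\sum_iS_iv$,
where $S_i$ is translation by $e_i$. Thus
\[
d^2\|v\|^2-\|Uv\|^2=\sum_{i<j}\|S_iv-S_jv\|^2 .
\]
Now $\sum_{i<j}((\partial_i-\partial_j)\psi)^2=d\,|\nabla\psi|^2$ on
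$\Sigma$. Passing from Riemann sums to integrals, $N^2/\|v\|^2$ times the
right side tends to $d\int|\nabla\psi|^2/\int\psi^2$. Dividing by $d^2$
and taking the infimum over $\psi$ gives~\eqref{dirichlet}.

To bound $\kappa$, we use the continuous analogue of
Theorem~\ref{reflect}. The function
$\Theta(x)=\det_{d\times d}|\operatorname{Ai}(x_i-\alpha_j)|$ vanishes on
the walls of the chamber and decays rapidly. It satisfies
$-\Delta\Theta+s\Theta=A\Theta$, where $s=\sum x_i$. The slice of the
chamber at height $s$ is $s\Sigma$, which has first eigenvalue
$\kappa/s^2$. Integrating over the chamber, we find that
\[
A\int\Theta^2=\int\bigl(|\nabla\Theta|^2+s\Theta^2\bigr)
\ge\int\Bigl(\frac\kappa{s^2}+s\Bigr)\Theta^2
\ge3\Bigl(\frac\kappa4\Bigr)^{1/3}\int\Theta^2 .
\]
Thus $\kappa/d\le B$, which proves the upper bound.

For the lower bound, let $j_{\nu,k}$ be the $k$th positive zero of
$J_\nu$. It increases with $\nu$, and for fixed $k$ we have
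$j_{\nu,k}=\nu+\alpha_k(\nu/2)^{1/3}+O(\nu^{-1/3})$ as
$\nu\to\infty$~\cite[\S10.21]{DLMF}. By the proof of
Theorem~\ref{levels}, for small $\mu$ we have $E_k=\mu\nu$, where
$j_{\nu,k}=2/\mu$. Therefore
\[
\Lambda(\mu)=2d-(A+o(1))\mu^{2/3}\qquad(\mu\to0).
\]
Fix $\tau>0$, and apply~\eqref{converse} with $w=\lceil\tau N\rceil$ and
$\mu^{1/3}=2A/\bigl(3N(1+\tau/2)\bigr)$. This gives
\[
\liminf_{N\to\infty}2N^2(d-a_N)\ge
\frac{4A^3}{27(1+\tau/2)^2}-\frac{\pi^2d}{\tau^2}.
\]
By~\eqref{dirichlet}, $a_N$ tends to $d$, so $1-F\sim2(d-a_N)/d$. Since
$(1+\tau/2)^{-2}\ge1-\tau$, we obtain
\[
\liminf_{N\to\infty}N^2(1-F)\ge B-\tau B-\pi^2/\tau^2 .
\]
The choice $\tau=(2\pi^2/B)^{1/3}$ gives the stated bound.

Finally, $\alpha_k=\bigl(\frac{3\pi}2(k-\frac14)\bigr)^{2/3}(1+O(k^{-2}))$
\cite[\S9.9]{DLMF}. Summing over $k$ gives
$A=\frac35(\frac{3\pi}2)^{2/3}(d+\frac14)^{5/3}+O(1)$, and hence
\[
B=\frac{9\pi^2}{125}\Bigl(d^4+\frac54d^3\Bigr)+O(d^{7/3}).
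\]
The interval has length $O(d^{8/3})$, so~\eqref{twoterm} follows. $\qed$

Comparing~\eqref{twoterm} with~\eqref{tail}, we see that for $N\to\infty$
the ratio of $1-F$ to $1-\Phi(N/d^2)$ approaches $1+5/(4d)+O(d^{-4/3})$.
The error term in Theorem~\ref{main} therefore has the correct order.

{\em Example.} For $d=4$, the first case in which $\Sigma$ is not an
alcove, $B\approx243.5$. The upper bound of~\cite{YYM} is $275$.

\section{Open questions}

The error $O(d^{8/3})$ in~\eqref{twoterm} comes from spreading a vector
over levels which all lie on one side of $N$. Is the true error $O(d^2)$,
and is there a third term of that order?

Theorem~\ref{fixed} identifies the $1/d$ correction to Theorem~\ref{main}
only in the limit $N\to\infty$. What is this correction when $c=N/d^2$ is
fixed and greater than $\frac14$? How does $N-d^2F$ behave near the
threshold $N=d^2/4$?

Our lower bound comes from restricting a determinant of Bessel functions
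to diagrams of a fixed size. Can the corresponding quantum state be
prepared by an efficient circuit?

\end{document}
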